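\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Simplices in large sets: a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B30. Secondary: 37A44}
\keywords{Upper Banach density, directional expansion, volume of simplices}

\begin{abstract}
Bj\"orklund and Fish proved that a set of positive upper density in $\bZ^r$
contains a fixed dilate of every pattern of a given size, provided that the
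points of the pattern may slide along one suitably chosen direction. We give a
one-page proof of this theorem which uses neither ergodic theory nor Fourier
analysis. It consists of one variance computation, on a grid where the set is
nearly as dense as possible. We also recover their dynamical theorems and
obtain explicit bounds.
\end{abstract}

\maketitle

\section{Introduction}

Write $[L]=\{1,\dots,L\}$ and $Q_L=[L]^r$. A set $E\subset\bZ^r$ has
\emph{upper Banach density}
\[
d^*(E)=\limsup_{L\to\infty}\ \max_{x\in\bZ^r}\frac{|E\cap(x+Q_L)|}{L^r}.
\]
This is at least the upper density of $E$ along the cubes $[-N,N]^r$, so it is
positive for the sets called \emph{large} in \cite{BF}. By the theorem of
Furstenberg and Katznelson \cite{FK}, a set with $d^*(E)>0$ contains a
translate of some dilate of each finite pattern, but the dilation depends on
the pattern. Bj\"orklund and Fish \cite{BF} showed that one dilation serves all
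patterns of a given size if their points may slide along a fixed direction.

Their proof passes to an ergodic action and studies how much a set expands
along a cyclic subgroup. The expansion is estimated through a spectral measure,
whose rational part is made small by selecting an ergodic component for a
subgroup of finite index. Fish and Skinner \cite{FS} shortened this selection
by a measure increment argument, which also gives bounds in terms of the
density. Cullman and Skinner \cite{CS} then found expanding directions by
averaging over a cube. These approaches all rely on the ergodic form of the
correspondence principle, an ergodic theorem, Bochner's theorem and ergodic
components. The proof given here needs none of these tools.

\subsection{Main combinatorial result}

A vector in $\bZ^r$ is called \emph{primitive} when its coordinates have
greatest common divisor one.

\begin{theorem}\label{ThmComb}
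Let $E\subset\bZ^r$ satisfy $d^*(E)>0$, and let $p\ge2$. One can choose
positive integers $n,m_1,K$ and a primitive vector $\lambda$ with the following
property. Given any $\lambda_2,\dots,\lambda_p\in\bZ^r$, there are
$m_2,\dots,m_p\in[K]$ such that the points $\lambda_o\in E$ satisfying
\[
\lambda_o+m_1n\lambda\in E,\qquad
\lambda_o+m_kn\lambda+n\lambda_k\in E\quad(2\le k\le p)
\]
form a set of positive upper Banach density.
\end{theorem}

This contains \cite[Theorem 1.1]{BF}. The bound $K$, which is independent of
$\lambda_2,\dots,\lambda_p$, is a by-product of the proof. The application to
simplices follows as in \cite[Corollary 1.2]{BF}.

\begin{corollary}\label{CorVol}
If $r\ge2$ and $d^*(E)>0$, there is an integer $D\ge1$ such that every non-zero
integer multiple of $D/r!$ is the signed volume of an $r$-simplex with vertices
in $E$.
\end{corollary}

\begin{proof}
For $p=r$, the points in Theorem \ref{ThmComb} span a simplex of signed volume
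$m_1n^r\det(\lambda,\lambda_2,\dots,\lambda_r)/r!$. A primitive vector extends
to a basis of $\bZ^r$, so the determinant takes every integer value. Put
$D=m_1n^r$.
\end{proof}

The idea behind the proof of Theorem \ref{ThmComb} is as follows. Pass to a
grid on which the density $\delta$ of $E$ is nearly maximal, and pick a long
random step $v$ of that grid. For \emph{every} $x$, the point $x+kv$ is
uniformly distributed on another grid, so it lies in $E$ with probability at
most about $\delta$. Hence, on average, the events $x+mv\in E$ have almost no
positive correlation, and by Chebyshev's inequality nearly every progression
$x+v,\dots,x+Mv$ meets $E$. A union bound finishes the proof.

\begin{remark}
The plan of expanding along a line by a second moment inequality and then
taking a union bound is due to Bj\"orklund and Fish. Passing to a grid of
nearly maximal density is a form of Roth's density increment \cite{R}. It was
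used in $\bZ^r$ by Lyall and Magyar \cite{LM}, and its ergodic analogue was
brought to this problem in \cite{FS}. Averaging the direction over a cube
appears in \cite{CS}, which together with \cite{FS} is the closest earlier
work. For distances in Euclidean space, a second moment proof was given by Quas
\cite{Q}. Our contribution is to work with progressions of a fixed finite
length, for which near-maximality bounds the second moment directly. The
one-line estimate \eqref{corr} then replaces the whole passage through the
spectrum.
\end{remark}

\subsection{Main dynamical results}

Let $\bZ^r$ act on a probability space $(X,\mu)$ by measure-preserving maps
$x\mapsto u.x$, and let $B\subset X$ have positive measure. Ergodicity is not
assumed. In \cite{BF} the next result (Theorem 1.4 there) is the source of the
combinatorial theorem; here it is a consequence.

\begin{theorem}\label{ThmInt}
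Let $p\ge2$. One can choose integers $n,m_1\ge1$ and a primitive vector
$\lambda$ so that any $\lambda_2,\dots,\lambda_p\in\bZ^r$ admit integers
$m_2,\dots,m_p\ge1$ with
\[
\mu\Big(B\cap m_1n\lambda.B\cap\bigcap_{k=2}^p(m_kn\lambda+n\lambda_k).B\Big)>0.
\]
\end{theorem}

Let $\sigma_B$ be the spectral measure of $B$, that is, the measure on the dual
group of $\bZ^r$ with $\mu(B\cap u.B)=\int\xi(u)\,d\sigma_B(\xi)$ for all $u$.
Let $R$ be the set of characters of finite order.

\begin{theorem}\label{ThmExp}
If $\sigma_B(R)\le(1+\eps_o)\mu(B)^2$ and $\eps>\eps_o\ge0$, then
$\mu(\bZ\lambda.B)>1-\eps$ for some primitive vector $\lambda$.
\end{theorem}

For ergodic actions $\sigma_B(\{1\})=\mu(B)^2$, and this is
\cite[Theorem 1.8]{BF}.

\subsection{Organization of the paper}

Sections \ref{sec:prel} and \ref{sec:comb} contain the entire proof of Theorem
\ref{ThmComb}. The dynamical theorems are proved in Section \ref{sec:dyn}.
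Section \ref{sec:compl}, on which nothing else depends, gives explicit bounds,
shows that $n$ must depend on $p$, and recovers the refinements in
\cite[Theorems 3.1 and 5.1]{BF}.

\section{Preliminaries}\label{sec:prel}

Fix $E\subset\bZ^r$. Its upper density on grids of spacing $n\ge1$ is
\[
d_n^*(E)=\limsup_{L\to\infty}\ \max_{x\in\bZ^r}\frac{|E\cap(x+nQ_L)|}{L^r},
\]
so that $d_1^*=d^*$. Choose grids $F_j=x_j+nQ_{L_j}$ with $L_j\to\infty$ on
which the density of $E$ tends to $d_n^*(E)$. The Boolean algebra $\cA$
generated by the translates of $E$ is countable. After passing to a diagonal
subsequence, we may therefore define
\[
\nu_n(A)=\lim_{j\to\infty}\frac{|A\cap F_j|}{|F_j|},\qquad A\in\cA.
\]
Then $\nu_n$ is a finitely additive probability measure, it is invariant under
translation by $n\bZ^r$, and $\nu_n(E)=d_n^*(E)$. Also
$d^*(A)\ge n^{-r}\nu_n(A)$, because $F_j\subset x_j+Q_{nL_j}$. We only
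integrate finite linear combinations of indicators $\chi_A$ against $\nu_n$, so
these integrals are finite sums.

\section{Proof of Theorem \ref{ThmComb}}\label{sec:comb}

Suppose that $d^*(E)>0$. The theorem follows from one lemma.

\begin{lemma}[Most progressions meet $E$]\label{LemmaMain}
For every integer $M\ge2$ there are $n\ge1$, a non-zero $v\in n\bZ^r$ and
$a_1\in[M]$ such that $\delta:=\nu_n(E)\ge d^*(E)$ and
\[
\nu_n(Z)\le\frac{2}{\delta M},\qquad
\nu_n\big(E\cap(E-a_1v)\big)\ge\delta^2-\frac{\delta}{M},
\]
where $Z=\{x\in\bZ^r: x+mv\notin E\text{ for all }m\in[M]\}$.
\end{lemma}

\subsection{Proof of Theorem \ref{ThmComb} assuming Lemma \ref{LemmaMain}}
\label{subsec:union}

Apply the lemma with $M\ge2p/d^*(E)^3$. Write $v=gn\lambda$ with $g\ge1$ an
integer and $\lambda$ primitive, and put $m_1=ga_1$ and $K=gM$. Given
$\lambda_2,\dots,\lambda_p$, let
\[
G=\big(E\cap(E-a_1v)\big)\setminus\bigcup_{k=2}^p(Z-n\lambda_k).
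\]
Since $\nu_n$ is $n\bZ^r$-invariant,
\[
\nu_n(G)\ge\delta^2-\frac{\delta}{M}-\frac{2(p-1)}{\delta M}
>\delta^2-\frac{2p}{\delta M}\ge0.
\]
If $\lambda_o\in G$, then $\lambda_o$ and $\lambda_o+a_1v$ lie in $E$, and for
each $k\ge2$ there is $a_k\in[M]$ with $\lambda_o+n\lambda_k+a_kv\in E$. There
are finitely many tuples $(a_2,\dots,a_p)$, so one of them works for a set of
$\lambda_o$ of positive $\nu_n$-measure, and hence of positive upper Banach
density. Take $m_k=ga_k$. \qed

\subsection{Proof of Lemma \ref{LemmaMain}}

Let $n$ be the least positive integer with
$d_n^*(E)>\sup_{q\ge1}d_q^*(E)-1/M$, and put $\nu=\nu_n$ and
$\delta=d_n^*(E)$. Minimality gives $\delta\ge d_1^*(E)$. Since
$d_{kn}^*(E)<\delta+1/M$ for every $k$, we can fix $L$ so large that
\[
|E\cap(x+knQ_L)|\le(\delta+1/M)L^r
\qquad\text{for all $x\in\bZ^r$ and $k\in[M]$}.
\]
Write $c(u)=\nu(E\cap(E-u))$. Integrating over $x\in E$ gives
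\begin{equation}\label{corr}
\frac1{L^r}\sum_{v\in nQ_L}c(kv)
=\int_E\frac{|E\cap(x+knQ_L)|}{L^r}\,d\nu(x)
\le\delta^2+\frac{\delta}{M}
\end{equation}
for $k\in[M]$. For $v\in nQ_L$, let $f_v(x)=\frac1M\sum_{m=1}^M\chi_E(x+mv)$.
By invariance, $f_v$ has mean $\delta$ and
\begin{equation}\label{second}
\int f_v^2\,d\nu=\frac{\delta}{M}
+\frac1{M^2}\sum_{\substack{i,j\in[M]\\ i\ne j}}c(|i-j|v).
\end{equation}
We average this over $v$, apply \eqref{corr} and subtract $\delta^2$:
\begin{equation}\label{var}
\frac1{L^r}\sum_{v\in nQ_L}\int(f_v-\delta)^2\,d\nu\le\frac{2\delta}{M}.
\end{equation}
Fix $v\in nQ_L$ for which the integral is at most $2\delta/M$, and note that
$v\ne0$. As $f_v$ vanishes on $Z$, we get $\delta^2\nu(Z)\le2\delta/M$, which
is the first inequality of the lemma. The second holds because, by
\eqref{second},
\[
\delta^2\le\int f_v^2\,d\nu\le\frac{\delta}{M}+\max_{a\in[M]}c(av).
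\]
This proves the lemma, and with it Theorem \ref{ThmComb}. \qed

\section{Proofs of Theorems \ref{ThmInt} and \ref{ThmExp}}\label{sec:dyn}

\subsection{Proof of Theorem \ref{ThmInt}}

For finite $F\subset\bZ^r$ put $B_F=\bigcap_{u\in F}u.B$. Let $X_o$ be the
union of those $B_F$ which are null. This union is countable, so $\mu(X_o)=0$.
For $x\in X$, let $E_x=\{u\in\bZ^r:x\in u.B\}$. The functions
$x\mapsto|E_x\cap Q_L|/L^r$ take values in $[0,1]$ and have integral $\mu(B)$.
By the reverse Fatou lemma, some $x\notin X_o$ has $d^*(E_x)>0$.

Take $n,m_1,\lambda$ from Theorem \ref{ThmComb} applied to $E_x$. Given
$\lambda_2,\dots,\lambda_p$, we obtain $m_2,\dots,m_p\ge1$ and $\lambda_o$ with
$\lambda_o+F\subset E_x$, where
\[
F=\{0,m_1n\lambda\}\cup\{m_kn\lambda+n\lambda_k:2\le k\le p\}.
\]
Thus $x\in B_{\lambda_o+F}$. Since $x\notin X_o$, it follows that
$\mu(B_F)=\mu(B_{\lambda_o+F})>0$. \qed

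\subsection{Proof of Theorem \ref{ThmExp}}\label{subsec:exp}

Now let $\delta=\mu(B)$, $c(u)=\mu(B\cap u.B)$ and
$f_v=\frac1M\sum_{m=1}^M\chi_{mv.B}$, where $M$ is chosen so that
$\delta/M<(\eps-\eps_o)\delta^2$. Identity \eqref{second} holds with $\mu$ in
place of $\nu$. Geometric summation and dominated convergence give a substitute
for \eqref{corr}: for every $k\ge1$,
\[
\lim_{L\to\infty}\frac1{L^r}\sum_{v\in Q_L}c(kv)
=\sigma_B(\{\xi:\xi^k=1\})\le(1+\eps_o)\delta^2.
\]
For large $L$, some $v\in Q_L$ therefore has
$\int(f_v-\delta)^2\,d\mu<\eps\delta^2$, whence $\mu(\{f_v=0\})<\eps$. If
$\lambda$ is primitive and $v\in\bZ\lambda$, then
$\{f_v>0\}\subset\bZ\lambda.B$. \qed

\section{Complements}\label{sec:compl}

\subsection{Explicit bounds}

\begin{proposition}
Let $r\ge2$ and $M=\lceil6p/d^*(E)^3\rceil$. Then Theorem \ref{ThmComb} holds
with $n\le M^M$ and $m_1\le K=M$.
\end{proposition}

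\begin{proof}
The proof of Lemma \ref{LemmaMain} only needs $n$ to satisfy
$d_n^*(E)\ge d^*(E)$ and $d_{kn}^*(E)<d_n^*(E)+1/M$ for $k\in[M]$. Start from
$n=1$, and replace $n$ by $kn$ whenever the latter condition fails for some
$k$. Each replacement raises $d_n^*(E)$ by at least $1/M$, so we stop with
$n\le M^M$.

The proportion of non-primitive vectors in $Q_L$ is at most
$\sum_{g\ge2}g^{-2}<2/3$. By \eqref{var}, there is thus a primitive $\lambda$
such that $f_{n\lambda}$ has variance at most $6\delta/M$. The lemma then holds
for $v=n\lambda$ with the bound $\nu_n(Z)\le6/(\delta M)$, and Subsection
\ref{subsec:union} applies with $g=1$ and with $6$ in place of $2$.
\end{proof}

Taking $p=r$ gives $D\le M^{rM+1}$ in Corollary \ref{CorVol}. This is an
explicit form of \cite[Theorem B]{FS}.

\subsection{The dependence of $n$ on $p$}

The restatement of the main theorem in \cite[Theorem 6.1]{BF} (arXiv version)
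places $n$ before $p$, whereas its proof, like \cite[Theorem 1.1]{BF}, chooses
$n$ after $p$. The following example shows that the latter order is necessary.
Compare the examples in \cite{FS}, which show that directional expansion need
not reach full measure.

\begin{example}
For a prime $q\ge5$, let $T_q\subset(\bZ/q\bZ)^2$ be the union of the line
$x=0$ and the lines $y=2tx-t^2$. This is the standard small Kakeya set (see
\cite{MT}), and it contains a line in every direction. As $x^2-y$ is a square
on the non-vertical lines, $|T_q|\le q+q(q+1)/2\le\frac45q^2$.

Let $N_1,N_2,\dots$ be pairwise coprime, with $N_j$ a product of $4(j+1)$
distinct primes $q\ge5$. Let $C_j\subset\bZ^2$ consist of the points which
reduce into $T_q$ for all primes $q\mid N_j$. By the Chinese remainder theorem,
$C_j$ has density at most $2^{-j-1}$ and contains a coset of
$\bZ\lambda+N_j\bZ^2$ for every $\lambda\in\bZ^2$. Choose $t_j\in[N_j]^2$
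independently and uniformly, and put $E=\bZ^2\setminus\bigcup_j(C_j+t_j)$. Each
point lies in $E$ with probability at least $1/2$, so by the reverse Fatou
lemma some choice makes $E$ large.

Given $n$, pick $N_j$ coprime to $n$, put $p=N_j^2+1$, and let
$\lambda_2,\dots,\lambda_p$ represent all classes modulo $N_j$. For any
$\lambda$ and $\lambda_o$, one of the lines $\lambda_o+n\lambda_k+\bZ\lambda$
then lies in $C_j+t_j$ and misses $E$.
\end{example}

\subsection{Haystacks and ergodic sets}

Following \cite{BF}, a \emph{haystack} is an infinite set $\cH$ of primitive
vectors, any $r$ of which are linearly independent. A set $S\subset\bZ$ is
\emph{ergodic} if it has an increasing sequence of finite subsets $S_N$ such
that, in every probability-preserving $\bZ$-action, the averages of each
bounded function over $S_N$ converge almost everywhere to its conditional
expectation on the invariant sets.

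For completeness we prove the refinements in \cite[Theorems 3.1 and 5.1]{BF}.
The direction is selected as in that paper, but no ergodic component is needed.

\begin{proposition}
In Theorem \ref{ThmExp}, one may take $\lambda$ in any given haystack and then
replace $\bZ$ by any ergodic set. In Theorem \ref{ThmInt}, one may choose $n$
so that, for every haystack $\cH$ and ergodic set $S$, the conclusion holds
with $\lambda\in\cH$ and with $m_1,\dots,m_p$ in $S$ instead of the positive
integers.
\end{proposition}

\begin{proof}
We keep the notation of Subsection \ref{subsec:exp}. Let $h_v$ be the
conditional expectation of $\chi_B$ on the $v$-invariant sets, and put
$Z_v=\{h_v=0\}$ and $v^\perp=\{\xi:\xi(v)=1\}$. The averages of $\chi_{mv.B}$
over $m\in S_N$ tend to $h_v$, so $X\setminus Z_v\subset Sv.B$ up to a null
set. By the mean ergodic theorem, $f_v\to h_v$ in $L^2$ as $M\to\infty$.
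Writing $(w.h)(x)=h((-w).x)$, we therefore have
\[
\langle h_v,w.h_v\rangle=\int_{v^\perp}\xi(w)\,d\sigma_B(\xi),
\qquad w\in\bZ^r.
\]
Given $n\ge1$, a character outside $R$ lies in $(n\lambda)^\perp$ for at most
$r-1$ vectors $\lambda\in\cH$. Hence
$\sum_{\lambda\in\cH}\sigma_B((n\lambda)^\perp\setminus R)\le r-1$. For any
$\eta>0$ we can thus pick $v\in n\cH$ with $\sigma_B(v^\perp\setminus R)<\eta$.

For the first assertion, take $n=1$ and $\eta=(\eps-\eps_o)\delta^2$. Then
$h_v$ has mean $\delta$ and variance $\sigma_B(v^\perp)-\delta^2<\eps\delta^2$,
so $\mu(Z_v)<\eps$.

For the second, define $\eta$ by $\sqrt{8\eta}=\delta^2/(2p)$, and let $n$ be a
factorial so large that $\sigma_B(\{\xi\in R:\xi^n\ne1\})<\eta$. Pick $v$ as
above. For $w\in n\bZ^r$,
\[
\|h_v-w.h_v\|_2^2=\int_{v^\perp}|1-\xi(w)|^2\,d\sigma_B(\xi)\le8\eta.
\]
The set $w.Z_v$ is $v$-invariant and $w.h_v$ vanishes on it, so
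\[
\mu(B\cap w.Z_v)=\int_{w.Z_v}(h_v-w.h_v)\,d\mu\le\frac{\delta^2}{2p}.
\]
The averages of $c(mv)$ over $S_N$ tend to $\|h_v\|_2^2\ge\delta^2$, so some
$m_1\in S$ has $c(m_1v)>\delta^2/2$. For any $\lambda_2,\dots,\lambda_p$,
removing the sets $n\lambda_k.Z_v$ from $B\cap m_1v.B$ leaves a set of positive
measure. Almost all of it lies in $\bigcap_{k=2}^p(Sv+n\lambda_k).B$. Since $S$
is countable, some $m_2,\dots,m_p\in S$ give an intersection of positive
measure.
\end{proof}

\end{document}
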